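\documentclass[12pt]{article}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb}
\usepackage[round,authoryear]{natbib}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\allowdisplaybreaks
\newtheorem{assumption}{Assumption}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\R}{\mathcal R}
\newcommand{\pf}{\noindent\textbf{Proof.} }
\newcommand{\done}{\hfill$\square$\medskip}

\begin{document}

\title{Concentration and Equilibrium Uniqueness\\ in Firm-to-Firm Trade}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper characterizes when fundamentals determine prices, markups, and concentration in the Nash-in-Nash model of trade with two-sided market power. Suppose export supply is at least as elastic as the demand for imported inputs. Then equilibrium is unique on every network, for all fundamentals and all bargaining weights, if and only if an explicit index of three elasticities is at most one. Above this threshold, multiplicity arises with at most four firms on each side. A version of the index that conditions on bargaining power separates the model's Colombian and U.S.\ calibrations. At the Colombian values, every network has exactly one equilibrium. At the U.S.\ values, concentration can be self-fulfilling: identical firms sustain exponentially many stable equilibria, in which importer concentration exceeds 0.97, against 0.5 in the symmetric equilibrium.
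\end{abstract}

\section{Introduction}

Much of world trade takes place at prices negotiated between firms that matter to each other. In the model of \citet{afkm-two}, the markup on each link depends on the exporter's share of the importer's purchases and on the importer's share of the exporter's output. \citet{afkm-conc} aggregate this relationship and show that, approximately, the average markup rises with exporter concentration and falls with importer concentration.

These formulas relate equilibrium objects to one another. They do not say why concentration takes the value it does, or what it would be after a tariff. Both questions require solving all negotiations in the network jointly, and they have definite answers only if the solution exists and is unique. Uniqueness is in doubt for an economic reason. When marginal cost is increasing, a large buyer negotiates a discount, and the discount makes the buyer larger.

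This paper finds the exact point at which that feedback overturns uniqueness. The first contribution is a necessary and sufficient condition. Provided export supply is at least as elastic as import demand, every economy has a unique equilibrium if and only if an index $\R(1)$ is at most one. The index is the maximum of an elementary function of one variable. The statement covers networks of any size and shape, arbitrary heterogeneity in costs, demand shifters and tariffs, and a different bargaining weight on every link.

The second contribution is to show what happens when the feedback is strong. Identical firms then need not have identical market shares. The symmetric equilibrium becomes unstable, each exporter comes to depend on one buyer, and fundamentals do not determine which one.

Both regimes are empirically relevant. At the elasticities that \citet{afkm-conc} use for Colombia, and over the whole range of their estimated bargaining weights, equilibrium is unique on every network. Observed bilateral shares and these parameters therefore determine counterfactuals of any size. At the values they report for the United States, one economy can have an aggregate markup of either $0.82$ or $0.63$, with no difference in fundamentals.

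The results have three limits. First, they concern the single-input model on a fixed network, and I do not classify all parameters for which supply is less elastic than demand. Second, necessity means that uniqueness fails in \emph{some} economy, which close to the threshold may involve large link-specific wedges. The example with identical firms uses no wedges. Third, if the bargaining weight is fixed at an interior value, my necessary and sufficient conditions differ. They coincide under the constant-weight approximation used by \citet{afkm-conc}.

This paper relates to work on the determinacy of quantitative trade models. \citet{klr} tie uniqueness to the product of a trade elasticity and a scale elasticity, and $\R$ has a similar form, although here all technologies have nonincreasing returns. \citet{aal} give conditions for spatial models that are sufficient and, in a worst-case sense, necessary. I use a notion of necessity of the same kind. \citet{ns} study existence and uniqueness in CES oligopoly, and \citet{bgk} explain how nonconstant marginal cost links oligopolistic markets. Passing from the sign of a Jacobian to the number of equilibria is standard \citep[e.g.,][]{km}. The new step is to determine that sign on all networks at once.

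It also relates to the literature on buyer power. That convex costs give large buyers a discount is due to \citet{cs}; see also \citet{iw}. \citet{iv} show how one buyer's advantage can worsen the terms of others. I do not claim these mechanisms, but identify when they make equilibrium indeterminate. The solution concept is that of \citet{hw}. \citet{cgl} give it a noncooperative foundation when payments are lump-sum, in which case they have no effect on quantities and the feedback studied here is absent.

The closest studies are the two papers by Alviarez, Fioretti, Kikkawa and Morlacco, from which I take the model and the pair-level markup formula, and \citet{bizzarri}. The latter proves that the linear equilibrium is unique in networks where firms have market power on both sides and compete in supply and demand schedules, using a concave potential in a linear-quadratic setting. To my knowledge, no uniqueness characterization was previously available for the bargaining model.

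\section{Theory}

Sections \ref{sec:env} and \ref{sec:barg} set out the model and establish existence. Section \ref{sec:uniq} contains the main results.

\subsection{Environment}\label{sec:env}

Finitely many exporters $i$ and importers $j$ are joined by a given set of links, and every firm has at least one link. Exporter $i$ produces $q_i=\sum_j q_{ij}$ at marginal cost
\[
c_i=k_iq_i^{\kappa},\qquad \kappa=\frac{1-\theta}{\theta},\qquad \theta\in(0,1).
\]
I write $\beta=1/\kappa$ for the elasticity of export supply. Importer $j$ has price index, demands, and profit
\[
P_j=\Big(\sum_i a_{ij}p_{ij}^{1-\rho}\Big)^{\frac1{1-\rho}},\qquad
q_{ij}=A_ja_{ij}p_{ij}^{-\rho}P_j^{\rho-\eta},\qquad
\pi_j=\frac{A_jP_j^{1-\eta}}{\eta-1},
\]
where $\rho>\eta>1$. This is the reduced form of the importer's problem in \citet{afkm-conc}. The parameter $\rho$ is the elasticity of substitution across suppliers, and $\eta$ is the demand elasticity for the imported bundle.

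The importer pays $p_{ij}$ and the exporter receives $p_{ij}/T_{ij}$. The wedge $T_{ij}$ can be read as a gross tariff. It enters prices in the same way as the link-level residual in the estimating equation of \citet{afkm-conc}. The positive numbers $(A_j,a_{ij},k_i,T_{ij})$ are the \emph{fundamentals}. Given $(\rho,\eta,\theta)$, an \emph{economy} consists of a network, fundamentals, and importer bargaining weights $\phi_{ij}\in[0,1]$.

\subsection{Bargaining and Existence}\label{sec:barg}

Let $s_{ij}=p_{ij}q_{ij}/\sum_kp_{kj}q_{kj}$ be the supplier share and $x_{ij}=q_{ij}/q_i$ the buyer share. Put $\alpha=(\eta-1)/(\rho-1)$ and
\[
m(x)=\theta\,\frac{1-(1-x)^{1/\theta}}{x}=\int_0^1(1-bx)^\kappa\,db .
\]
Thus $m(x_{ij})c_i$ is the average cost of the last $q_{ij}$ units. Relative to severing the link at unchanged prices elsewhere, the two firms gain
\[
GFT^i_{ij}=q_{ij}\big[p_{ij}/T_{ij}-m(x_{ij})c_i\big],\qquad
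GFT^j_{ij}=\pi_j\big[1-(1-s_{ij})^\alpha\big].
\]
An \emph{equilibrium} is a vector of prices in $(0,\infty)$ such that each $p_{ij}$, given all other prices, maximizes $(GFT^i_{ij})^{1-\phi_{ij}}(GFT^j_{ij})^{\phi_{ij}}$ subject to both gains being nonnegative.

\paragraph{Pair-Level Markups}
The first-order conditions, derived by \citet{afkm-two}, are
\begin{equation}\label{eq:price}
p_{ij}=T_{ij}\,\mu_{ij}\,c_i,\qquad
\mu_{ij}=(1-\omega_{ij})M(s_{ij})+\omega_{ij}\,m(x_{ij}).
\end{equation}
Here $M=\varepsilon/(\varepsilon-1)$ is the oligopoly markup, with $\varepsilon=\rho(1-s)+\eta s$. The effective bargaining weight is
\[
\omega=\frac{\phi\lambda}{1-\phi+\phi\lambda},\qquad
\lambda=\frac{s}{1-(1-s)^\alpha}\cdot\frac{\eta-1}{\varepsilon-1}.
\]
The next assumption guarantees that these conditions describe global maxima. Write $\bar\delta=(\rho-1)(1-\theta)$.

\begin{assumption}\label{as:soc}
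Each bargaining weight $\phi$ satisfies $\phi(1+\bar\delta)\le2$ or $(1-\phi)\big(\sqrt{\bar\delta}-1\big)^2<\theta$.
\end{assumption}

\begin{proposition}\label{prop:exist}
Under Assumption \ref{as:soc}, the equilibria are exactly the solutions of \eqref{eq:price}, and an equilibrium exists.
\end{proposition}
\pf See Appendix \ref{app:exist}.

\subsection{Uniqueness on Networks}\label{sec:uniq}

On a link with a negligible supplier share, the markup and its elasticity with respect to the buyer share are
\[
\mu_\phi(x)=(1-\phi)\frac{\rho}{\rho-1}+\phi\,m(x),\qquad
\Gamma_\phi(x)=-\frac{x\mu_\phi'(x)}{\mu_\phi(x)}=\frac{\phi\,[m(x)-(1-x)^\kappa]}{\mu_\phi(x)}.
\]
Define the \emph{feedback index}
\begin{equation}\label{eq:R}
\R(\phi)=\max_{1/2\le x\le1}\ \rho\,
\frac{K(1-x)\,\Gamma_\phi(x)+x\,\Gamma_\phi(1-x)}{K(1-x)+x},
\qquad K=1+\frac{2(\rho-\eta)}{\beta+\eta}.
\end{equation}
It is continuous and increasing in $\phi$, and $\R(0)=0$. It involves neither the network nor the fundamentals. The main result follows.

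\begin{theorem}\label{thm:main}
Suppose $\eta\le\beta$. The following are equivalent.
\begin{enumerate}
\item[(i)] $\R(1)\le1$.
\item[(ii)] Every economy has exactly one equilibrium.
\item[(iii)] Every economy with at most four exporters, at most four importers, and a common weight $\phi\in(0,1)$ has at most one equilibrium.
\end{enumerate}
When they hold, Assumption \ref{as:soc} is satisfied by every weight, and equilibrium prices, markups, and shares are smooth functions of the fundamentals.
\end{theorem}
\pf See Appendices \ref{app:uniq} and \ref{app:mult}.
\medskip

The index measures one round of feedback. A one percent rise in a buyer's share lowers its markup by $\Gamma$ percent, which raises its purchases by $\rho\Gamma$ percent. With $K=1$, expression \eqref{eq:R} would describe one exporter whose two buyers have shares $x$ and $1-x$ and fixed price indices.

The constant $K>1$ accounts for the network. When a dominant buyer has $\rho\Gamma>1$, the exporter's marginal cost rises with that buyer's price index and falls with the other buyer's. A gap between two importers can thus be magnified and passed on to a third, and a cycle of such exporters can sustain it. The theorem says that no network does worse than one cycle of four exporters.

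Information on bargaining power sharpens the conclusion. For a given $\phi$, let $\bar\omega\ge\phi$ be the supremum of the effective weight $\omega$ over $s\in(0,1]$.

\begin{theorem}\label{thm:phi}
Fix $\phi\in[0,1]$.
\begin{enumerate}
\item[(a)] Suppose $\R(\phi)>1$ and $\phi$ satisfies Assumption \ref{as:soc}. Then some economy with common weight $\phi$ and at most four firms on each side has at least three equilibria, and this persists on an open set of wedges.
\item[(b)] Suppose $\eta\le\beta$, $\phi(1+\bar\delta)\le2$, and $\R(\bar\omega)\le1$. Then every economy with $\phi_{ij}\le\phi$ on all links has exactly one equilibrium, which is smooth in the fundamentals.
\item[(c)] Suppose $\eta\le\beta$, and replace each $\omega_{ij}$ by the constant $\phi$. Then \eqref{eq:price} has exactly one solution for all networks and fundamentals if and only if $\R(\phi)\le1$.
\end{enumerate}
\end{theorem}
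\pf See Appendices \ref{app:uniq} and \ref{app:mult}.
\medskip

Part (c) covers the markup rule from which \citet{afkm-conc} derive their aggregation formula.

\subsubsection{Comparison with Standard Oligopoly}

The theorems allow $\rho\Gamma$ to exceed one on individual links. This matters in practice: at the Colombian values with $\phi=0.5$, $\rho\Gamma_\phi(x)$ approaches $2.7$ as $x\to1$. Cross effects between importers can also take either sign. The proof therefore works exporter by exporter. It shows that the importer whose price index rises most would see every one of its suppliers gain share, which is impossible.

The condition $\eta\le\beta$ excludes a second source of multiplicity, which is present without buyer power. With $\phi=0$ the model is the Bertrand version of \citet{ab}, with markets linked by increasing marginal cost.

\begin{proposition}\label{prop:olig}
Fix $\eta$ and $\theta$, and set all bargaining weights to zero. Equilibrium is unique for all $\rho>\eta$, all networks, and all fundamentals if and only if $\eta\le\beta$.
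\end{proposition}
\pf See Appendix \ref{app:mult}.

\subsubsection{Concentration and Counterfactuals}

Let a hat denote the ratio of a counterfactual value to its initial value, as in \citet{dek}. Dividing \eqref{eq:price} by its initial value gives
\[
\hat p_{ij}=\hat T_{ij}\hat k_i\,\hat q_i^{\,\kappa}\,
\frac{\mu_{ij}\big(s_{ij}(\hat p_{ij}/\hat P_j)^{1-\rho},\ x_{ij}\hat q_{ij}/\hat q_i\big)}{\mu_{ij}(s_{ij},x_{ij})},
\]
where $\hat P_j^{1-\rho}=\sum_is_{ij}\hat p_{ij}^{1-\rho}$, $\hat q_{ij}=\hat A_j\hat p_{ij}^{-\rho}\hat P_j^{\rho-\eta}$, and $\hat q_i=\sum_jx_{ij}\hat q_{ij}$. Under Theorem \ref{thm:main}(i) or Theorem \ref{thm:phi}(b), this system has exactly one solution for every shock $(\hat T,\hat k,\hat A)$. Given the elasticities and bargaining weights, the initial bilateral shares are then sufficient statistics for all changes in prices, markups, and shares, including every indirect effect through the network.

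\section{Self-Fulfilling Concentration}

Setting $x=1/2$ in \eqref{eq:R} gives $\R(\phi)\ge\rho\Gamma_\phi(1/2)$. When this simpler quantity exceeds one, multiplicity requires neither wedges nor heterogeneity.

Consider $2N$ identical exporters, each linked to the same two identical importers, with a common weight $\phi$ and $T_{ij}=a_{ij}=1$. Call an equilibrium \emph{stable} if it is locally asymptotically stable when each log price moves at the rate $\ln(\mu_{ij}c_i)-\ln p_{ij}$. Define
\[
\psi(x)=\ln\frac{x}{1-x}+\rho\ln\frac{\mu_\phi(x)}{\mu_\phi(1-x)}.
\]

\begin{proposition}\label{prop:self}
Suppose Assumption \ref{as:soc} holds and $\rho\Gamma_\phi(1/2)>1$. Then $\psi$ crosses zero from below at some $x^*\in(1/2,1)$. For all large $N$:
\begin{enumerate}
\item[(a)] the symmetric equilibrium is unstable;
\item[(b)] there are at least $\binom{2N}{N}$ other equilibria, in each of which every exporter sells a fraction $x_N$ of its output to one importer, where $x_N\to x^*$;
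\item[(c)] these equilibria are stable if $\psi'(x^*)>0$.
\end{enumerate}
\end{proposition}
\pf See Appendix \ref{app:self}.
\medskip

In all of these equilibria the two importers have the same size, and so do all exporters. Industry-wide Herfindahl indices are therefore the same as in the symmetric equilibrium. The network-based indices of \citet{afkm-conc} do detect the difference.

\section{Uniqueness at Calibrated Parameters}

I take both sets of parameter values as reported in \citet{afkm-conc}. Appendix \ref{app:num} verifies the numerical claims.

\paragraph{Colombia}
The elasticities are $(\rho,\eta,\theta)=(7,2.5,0.75)$, so $\beta=3>\eta$ and $\bar\delta=1.5$. Estimated weights range from $0.05$ to $0.64$. For $\phi=0.64$ one has $\bar\omega\le3/4$ and $\R(3/4)<1$. By Theorem \ref{thm:phi}(b), every economy with weights in this range has exactly one equilibrium. Some bound on the weights is needed, because $\R(1)$ is slightly above one.

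\paragraph{United States}
The values are $(\rho,\eta,\theta,\phi)=(10,2.5,0.5,0.8)$. Assumption \ref{as:soc} holds, and
\[
\R(\phi)\ge\rho\Gamma_\phi(1/2)=90/37\approx2.43 .
\]
Proposition \ref{prop:self} applies with $x^*\in(0.99,0.995)$ and $\psi'(x^*)>0$.

Measure importer concentration by $HHI^{\text{buyers}}$, the sales-weighted mean of $x_{ij}$, and the aggregate markup by the sales-weighted harmonic mean of $\mu_{ij}$. For large $N$, the symmetric equilibrium has $HHI^{\text{buyers}}=0.5$ and an aggregate markup of $0.82$. The stable concentrated equilibria have $HHI^{\text{buyers}}>0.97$ and an aggregate markup of $0.63$.

\section{Concluding Remarks}

In a bargaining network, buyer power turns increasing marginal cost into an advantage of size. When supply is at least as elastic as demand, a single inequality decides whether this advantage can create multiple equilibria on any network. Where the inequality holds, concentration reflects fundamentals and bargaining weights, and bilateral shares determine counterfactuals. Where it fails, the negative relationship between importer concentration and markups can reflect equilibrium selection.

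Two theoretical questions remain: the exact threshold at a fixed interior bargaining weight, and the full classification when $\eta>\beta$. Whether the observed U.S.\ network is one of those with several equilibria is an empirical question. The Jacobian in equation \eqref{eq:jac} can be computed from bilateral shares, and a negative determinant would show that it is.

\appendix
\numberwithin{equation}{section}
\section*{Appendix}

\section{Proof of Proposition \ref{prop:exist}}\label{app:exist}

For a link with shares $(s,x)$, write
\[
\sigma=\rho-1,\qquad r=\frac{\varepsilon-1}{\sigma}=1-(1-\alpha)s,\qquad \tau=r^{-1/2}\ge1,\qquad \delta=\sigma(1-m)\le\bar\delta,
\]
and $n(x)=-xm'(x)=m(x)-(1-x)^\kappa$. Note that $\theta\le m\le\mu\le\eta/(\eta-1)$. Define
\[
S=\sigma\,\frac{\partial\ln\mu}{\partial\ln s},\qquad
G=-\frac{\partial\ln\mu}{\partial\ln x}=\frac{\omega n}{\mu}.
\]
If the link is its importer's only link, $s$ cannot vary and I set $S=0$. If it is its exporter's only link, I set $G=0$.

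\begin{lemma}\label{lem:pair}
\emph{(a)} For $x<1$, $\ 0\le G\le n/m\le\kappa x/(1-x)$.

\noindent\emph{(b)} For $s<1$, $\ \omega\ge\phi$ and $S\ge\frac{1-\omega}{\mu}\,\tau(\tau-1)(\tau-\omega\delta)$.

\noindent\emph{(c)} If $\phi(1+\delta)\le2$, then $S\ge0$.

\noindent\emph{(d)} Uniformly in $x$, $S\to0$ as $s\to0$ and $(1-s)S\to0$ as $s\to1$.
\end{lemma}

\pf (a) We have $\mu\ge\omega m$. Since $m\le1$, also $n/m\le1-(1-x)^\kappa\le-\kappa\ln(1-x)\le\kappa x/(1-x)$.

(b) Bernoulli's inequality gives $(1-s)^{1-\alpha}\le r$, which rearranges to $\lambda\ge1$. Hence $\omega\ge\phi$. Writing $1-s=e^{-2b}$,
\begin{equation}\label{eq:lam}
\frac{s\lambda'}{\lambda}=\tau^2-\frac{\alpha s(1-s)^{\alpha-1}}{1-(1-s)^\alpha}
=\tau^2-(1-s)^{-\frac{1-\alpha}{2}}\,\frac{\alpha\sinh b}{\sinh\alpha b}\le\tau^2-\tau .
\end{equation}
Next, $\sigma sM'=\tau^2(\tau^2-1)$, $\sigma(M-m)=\tau^2+\delta$, and $\omega'=\omega(1-\omega)\lambda'/\lambda$. Therefore
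\begin{align}
S&=\frac{1-\omega}{\mu}\Big[\tau^2(\tau^2-1)-\omega(\tau^2+\delta)\frac{s\lambda'}{\lambda}\Big]\label{eq:S}\\
&\ge\frac{1-\omega}{\mu}\,\tau(\tau-1)\big[(1-\omega)\tau(1+\tau)+\omega(\tau-\delta)\big].\label{eq:S2}
\end{align}
The last bracket is at least $\tau-\omega\delta$.

(c) By the inequalities of Jensen and Bernoulli,
\[
\frac1\lambda=r\int_0^1(1-bs)^{\alpha-1}db\ge r\Big(1-\frac s2\Big)^{\alpha-1}\ge\frac{2r}{1+r}.
\]
So $2\lambda\le1+\tau^2\le\tau(1+\tau)$. The bracket in \eqref{eq:S2} is thus at least
\[
2(1-\omega)\lambda+\omega(1-\delta)=\frac{\lambda\,[2-\phi(1+\delta)]}{1-\phi+\phi\lambda}.
\]

(d) By \eqref{eq:lam}, $s\lambda'/\lambda$ tends to $0$ as $s\to0$ and is $O((1-s)^{\alpha-1})$ as $s\to1$. Substitute in \eqref{eq:S}. \done

Index links by $e=(i,j)$ and define the smooth map $F$ by $F_e(\ln p)=\ln p_e-\ln\mu_e-\ln c_i$. System \eqref{eq:price} reads $F(\ln p)=\ln T$.

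\paragraph{Each negotiation has one solution.}
Holding other prices fixed, Lemma \ref{lem:pair}(a) gives
\[
\frac{\partial F_e}{\partial\ln p_e}=1+(1-s)S+\varepsilon\,[\kappa x-(1-x)G]\ge1+(1-s)S .
\]
Under the first alternative in Assumption \ref{as:soc}, $S\ge0$. Under the second, Lemma \ref{lem:pair}(b) and $1-s\le\tau^{-2}$ show that, whenever $S<0$,
\[
-(1-s)S\le\frac{1-\phi}{\theta}\Big(1-\frac1\tau\Big)(\bar\delta-\tau)\le\frac{1-\phi}{\theta}\big(\sqrt{\bar\delta}-1\big)^2<1 .
\]
So $F_e$ is strictly increasing in $p_e$. It ranges over $\mathbb R$, because $\ln\mu_e$ is bounded and $c_i$ falls with $p_e$. Hence $F_e=\ln T_e$ has exactly one root.

The average incremental cost $mc_i$ falls with $p_e$, so the feasible prices form a half-line $[p_0,\infty)$. It contains the root, since $\mu\ge m$. We have $GFT^j=p_eq_e/[(\varepsilon-1)\lambda]$ and $\partial GFT^j/\partial p_e=-q_e$. On $(p_0,\infty)$, the derivative of the log Nash product with respect to $\ln p_e$ is therefore
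\[
(1-\phi)\frac{\varepsilon c_i-(\varepsilon-1)p_e/T_e}{p_e/T_e-mc_i}-\phi(\varepsilon-1)\lambda
=(\varepsilon-1)(1-\phi+\phi\lambda)\,\frac{\mu c_i-p_e/T_e}{p_e/T_e-mc_i}.
\]
This is positive below the root and negative above it, so the root is the unique maximizer. For $\phi=1$ the root is $p_0$.

\paragraph{Existence.}
For $h\in[0,1]$ let $F^h_e=\ln p_e-h(\ln\mu_e+\ln c_i)$. Suppose $F^h(\ln p)$ lies in a given bounded set. Then $\ln p_{ij}=b_i+O(1)$, where $b_i=h\ln c_i$ and all bounds are uniform in $h$.

Take the exporter with the largest $b_i$. Each of its buyers has $\ln P_j\le b_i+O(1)$, so $\ln q_{ij}\le-\eta b_i+O(1)$ and $b_i\le-h\kappa\eta b_i+O(1)$. Thus $b_i$ is bounded above. The reverse inequalities bound the smallest $b_i$ below. So $F^h$ is a proper homotopy from the identity to $F$. It follows that $F$ is proper, has Brouwer degree one, and is onto. \done

\section{Proofs of the Uniqueness Results}\label{app:uniq}

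\subsection{Reduction to a Linear Problem}

For a perturbation $z_e=d\ln p_e$, the log changes in $P_j$, $q_e$, $c_i$, and $x_e$ are, respectively,
\[
t_j=\sum_is_{ij}z_{ij},\qquad u_e=-\rho z_e+(\rho-\eta)t_j,\qquad g_i=\kappa\sum_jx_{ij}u_{ij},\qquad v_e=u_e-\beta g_i .
\]
The Jacobian $J$ of $F$ is given by
\begin{equation}\label{eq:jac}
(Jz)_e=z_e-S_e(t_j-z_e)+G_ev_e-g_i .
\end{equation}
Prices and fundamentals enter it only through the \emph{share system}: positive numbers $(s_e,x_e)$ with $\sum_is_{ij}=\sum_jx_{ij}=1$.

\begin{lemma}\label{lem:degree}
Fix a network and bargaining weights.

\noindent\emph{(a)} If $J$ is nonsingular at every share system, then \eqref{eq:price} always has exactly one solution, which is smooth in the fundamentals.

\noindent\emph{(b)} If $\det J<0$ at some share system, then for some $(A,a,k)$ and an open set of $T$, \eqref{eq:price} has at least three solutions.
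\end{lemma}

\pf The proof that $F$ is proper and of degree one used only the boundedness of $\ln\mu$.

(a) A proper $C^1$ map of Euclidean space to itself with nowhere vanishing Jacobian determinant is a diffeomorphism \citep[Hadamard's theorem; see][]{gordon}. Smoothness follows from the implicit function theorem.

(b) The given shares arise at $p_e=s_e/x_e$ if $A_j=k_i=1$ and $a_e=s_ep_e^{\sigma}$. By Sard's theorem, some nearby point with $\det J<0$ is mapped to a regular value. The signs of $\det J$ over the preimages of this value sum to one, so there are at least three preimages. Each persists under small changes in $T$. \done

\subsection{A Maximum Principle}

Given a benchmark weight $\phi^\circ$, write
\[
L(x)=\rho\Gamma_{\phi^\circ}(x),\qquad D(x)=1-L(x),\qquad \Delta(x)=xD(1-x)+(1-x)D(x).
\]
Throughout, $y=1-x$. The condition $\R(\phi^\circ)\le1$ is equivalent to
\begin{equation}\label{eq:key}
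xD(y)+KyD(x)\ge0\qquad\text{for all }x\in[1/2,1].
\end{equation}
In this subsection assume \eqref{eq:key} and $\eta\le\beta$, so that $\kappa<1$. Three facts follow.

\begin{enumerate}
\item[(F1)] $L(x)/x$ is nondecreasing, because $m$ is decreasing and concave. So $L$ is nondecreasing and superadditive, and $D(x'+x'')\le D(x')D(x'')$ whenever $x'+x''\le 1$.
\item[(F2)] $D>0$ on $[0,1/2]$. Indeed, \eqref{eq:key} gives $D(1/2)\ge0$. If $D(1/2)=0$, the left side of \eqref{eq:key} vanishes at $1/2$ and has derivative $(1-K)L'(1/2)/2<0$ there, a contradiction.
\item[(F3)] $\Delta>0$ on $(0,1)$. By symmetry take $x\ge1/2$. If $D(x)\ge0$, use (F2). If $D(x)<0$, use \eqref{eq:key} and $K>1$.
\end{enumerate}

Put $\rho_e=\rho/(1+S_e)$. Call a link $e$ with buyer share $x$ \emph{admissible} if $1+S_e>0$, $\ 0\le\rho G_e\le L(x)$, and one of the following holds: $\rho_e\le\rho$; or $x=1$; or
\begin{equation}\label{eq:adm}
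\tfrac12<x<1,\qquad \rho_eG_e\le L(x),\qquad \Big(\frac{\rho_e}{\rho}-1\Big)L(y)\le\Big(1-\frac1K\Big)xD(y).
\end{equation}

\begin{lemma}\label{lem:max}
If every link is admissible, $J$ is nonsingular.
\end{lemma}

\pf Suppose $Jz=0$ and let $w_e=\rho(t_j-z_e)$, which is proportional to $d\ln s_e$. Then
\begin{equation}\label{eq:addup}
\sum_is_{ij}w_{ij}=0\qquad\text{for every importer } j .
\end{equation}
Fix an exporter and index its links by $f$. Write $g$ for $g_i$, $t_f$ for the value of $t_j$ at the buyer on link $f$, and $D_f=1-\rho_fG_f$. By \eqref{eq:jac} and the definition of $v_f$,
\begin{equation}\label{eq:w}
w_f=\rho_f(t_f-g+G_fv_f)=v_f+\beta g+\eta t_f .
\end{equation}
Hence
\begin{equation}\label{eq:block}
D_fv_f=(\rho_f-\eta)t_f-(\rho_f+\beta)g,\qquad \sum_fx_fv_f=0 .
\end{equation}

\noindent\emph{Claim.} For any numbers $t_f$, system \eqref{eq:block} has exactly one solution $(g,v)$. If $|t_f|\le1$ for all $f$ and $t_e=1$, then $w_e>0$.
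\medskip

The claim implies the lemma. If $t\ne0$, scale $z$ so that $\max_k|t_k|=t_j=1$ for some $j$. Then $w_e>0$ on every link of importer $j$, contradicting \eqref{eq:addup}. So $t=0$. The claim then gives $g=0$ and $v=0$, hence $w=0$ and $z=0$.

\medskip\noindent\emph{Step 1: the case in which all $G_f$ are zero.} Here
\[
g=\frac{\sum_fx_f(\rho_f-\eta)t_f}{\sum_fx_f(\rho_f+\beta)}.
\]
Since $\rho_f>0$ and $\eta\le\beta$, we have $|\rho_f-\eta|<\rho_f+\beta$. So $g<1$ and $w_e=\rho_e(1-g)>0$. This covers exporters with a single link, and from now on there are at least two.

Call a link \emph{small} if $x_f\le1/2$. A small link has $\rho_f\le\rho$ and $D_f\ge D(x_f)>0$. At most one link is not small. If there is one, call it $d$, and write $x=x_d$, $y=1-x$, and $\bar\rho=\max\{\rho,\rho_d\}$. By admissibility, \eqref{eq:adm} holds for link $d$ with $\bar\rho$ in place of $\rho_d$.

\medskip\noindent\emph{Step 2: \eqref{eq:block} is nonsingular.} Set all $t_f=0$. If all links are small, then $g\sum_fx_f(\rho_f+\beta)/D_f=0$, so $g=0$ and $v=0$. Otherwise, eliminating the small links gives
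\[
g\,\big[x(\rho_d+\beta)+(1-\rho_dG_d)Z\big]=0,\qquad
0<Z=\sum_{f\ne d}\frac{x_f(\rho_f+\beta)}{D_f}\le\frac{(\rho+\beta)y}{D(y)}.
\]
The bracket is affine in $\rho_d$ and positive at $0$. At $\bar\rho$ it is at least $x(\rho+\beta)+D(x)Z$, which is positive by (F3). So $g=0$. Then $v_f=0$ on small links, and $v_d=0$ by adding up.

\medskip\noindent\emph{Step 3: $w_e\ne0$.} Suppose $|t_f|\le1$ for all $f$, $t_e=1$, and $w_e=0$. By \eqref{eq:w},
\[
g=\frac{1-\eta G_e}{1+\beta G_e},\qquad v_e=-\frac{\eta+\beta}{1+\beta G_e}.
\]
Let $V_f=v_f/v_e$. Then \eqref{eq:block} becomes
\begin{equation}\label{eq:V}
x_e+\sum_{f\ne e}x_fV_f=0,\qquad D_fV_f=B_f(\rho_f),
\end{equation}
where $B_f$ is the affine function
\[
B_f(b)=1-bG_e+\frac{(b-\eta)(1-t_f)(1+\beta G_e)}{\eta+\beta}.
\]
Put $\chi=x_e/(1-x_e)$. Lemma \ref{lem:pair}(a) gives $\beta G_e\le\chi$. Using $0\le1-t_f\le2$ and $\eta\le\beta$,
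\begin{equation}\label{eq:B}
\begin{gathered}
B_f(0)\ge-\chi,\qquad B_f(b)\ge1-bG_e\ \text{ for } b\ge\eta,\\
B_f(b)\le1+\frac{K-1}{1-x_e}\ \text{ for } 0\le b\le\rho .
\end{gathered}
\end{equation}

Let $f\ne e$ be small. The affine function $B_f(b)+\chi(1-bG_f)$ is nonnegative at $b=0$. At $b=\rho$ it is at least
\[
D(x_e)+\chi D(1-x_e)=\frac{\Delta(x_e)}{1-x_e}>0 .
\]
It is therefore positive at $b=\rho_f$, which says that
\begin{equation}\label{eq:low}
V_f>-\chi .
\end{equation}
If every $f\ne e$ is small, this contradicts the first equation in \eqref{eq:V}.

It remains to treat the case in which $d$ exists and differs from $e$. Let $x'=y-x_e\ge0$ be the total share of the remaining links, and let
\[
\Psi=x_e+\sum_{f\ne d,e}x_fV_f .
\]
By \eqref{eq:low}, $\Psi\ge x_e-x'\chi=x\chi>0$. For an upper bound, use \eqref{eq:B}, $D_f\ge D(x')$, and $x'/(1-x_e)=y-x\chi<y-xx_e$:
\[
D(x')\Psi\le y+\frac{(K-1)x'}{1-x_e}<Ky-(K-1)xx_e .
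\]
Since $D(y)\le D(x')D(x_e)$ by (F1), it follows that
\begin{equation}\label{eq:up}
\frac{D(y)\Psi}{Ky}<D(x_e)\Big[1-\Big(1-\frac1K\Big)\frac{xx_e}{y}\Big].
\end{equation}
On the other hand, $L(x_e)\le L(y)x_e/y$ and $D(y)\le D(x_e)$. Together with \eqref{eq:adm}, these give
\begin{equation}\label{eq:up2}
1-\bar\rho G_e\ge D(x_e)-\Big(\frac{\bar\rho}{\rho}-1\Big)L(y)\frac{x_e}{y}
\ge D(x_e)\Big[1-\Big(1-\frac1K\Big)\frac{xx_e}{y}\Big].
\end{equation}

Define the affine function $\Phi(b)=xB_d(b)+(1-bG_d)\Psi$. Multiplying $xV_d+\Psi=0$ by $D_d$ gives $\Phi(\rho_d)=0$. However, $\Phi(0)\ge-x\chi+\Psi\ge0$. Moreover, by \eqref{eq:B}, \eqref{eq:adm}, \eqref{eq:key}, \eqref{eq:up} and \eqref{eq:up2},
\[
\Phi(\bar\rho)\ge x(1-\bar\rho G_e)+D(x)\Psi\ge x\Big[1-\bar\rho G_e-\frac{D(y)\Psi}{Ky}\Big]>0 .
\]
As $0<\rho_d\le\bar\rho$, we get $\Phi(\rho_d)>0$, a contradiction.

\medskip\noindent\emph{Step 4: $w_e>0$.} Multiply every $G_f$ by $h\in[0,1]$, keeping $\rho_f$ and $t_f$ fixed. All inequalities on the $G_f$ used above remain true. By Step 2, $w_e$ is continuous in $h$. It is positive at $h=0$ by Step 1 and never zero by Step 3. So it is positive at $h=1$. \done

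\subsection{Proof of Theorem \ref{thm:phi}(b) and of Sufficiency in (c)}

In (b), Assumption \ref{as:soc} holds, and $S_e\ge0$ by Lemma \ref{lem:pair}(c). So $0<\rho_e\le\rho$. The ratio $G=\omega n/[(1-\omega)M+\omega m]$ increases in $\omega$ and decreases in $M$. Since $\omega_e\le\bar\omega$ and $M\ge\rho/(\rho-1)$, we have $G_e\le\Gamma_{\bar\omega}(x_e)$. Every link is thus admissible for $\phi^\circ=\bar\omega$. Apply Lemma \ref{lem:max}, Lemma \ref{lem:degree}(a), and Proposition \ref{prop:exist}.

In (c), $S_e\ge0$ because $M$ is increasing and $\omega$ is constant. The two lemmas apply in the same way with $\phi^\circ=\phi$. \done

\subsection{Proof of Theorem \ref{thm:main}: (i) Implies (ii)}

Take $\phi^\circ=1$, so that $L=\rho n/m$. Markups may now fall with the supplier share. The task is to show that they cannot fall fast enough to violate admissibility.

\medskip\noindent\emph{Step 1: bounds implied by \eqref{eq:key}.} Let $\ell=\rho(1-\theta)>\bar\delta$. I claim that
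\begin{equation}\label{eq:ell}
\ell\le K,\qquad \ell<2.3,\qquad \delta\le L(x).
\end{equation}
The first inequality holds because $K=(\beta+2\rho-\eta)/(\beta+\eta)\ge\rho\kappa\ge\ell$.

For the second, note that $m(x)$ is the mean of $b^\kappa$ over $b\in[y,1]$. The mean of $\ln(b/y)$ over this interval is $H(x)=-x^{-1}\ln(1-x)-1$. Hence $m/y^\kappa\ge1+\kappa H$, and
\[
L(x)\ge\frac{\rho\kappa H}{1+\kappa H}\ge\ell H\qquad\text{whenever } H\le1 .
\]
We have $0.64<H(2/3)<1$ and $0.21<H(1/3)<1$. If $\ell\ge2.3$, then $K[L(2/3)-1]>1.08$ while $2D(1/3)<1.04$. This violates \eqref{eq:key} at $x=2/3$.

For the third, concavity of $b^\kappa$ gives $m\ge(1+y^\kappa)/2$. So $1-m\le n$ and $\delta\le\rho n\le L(x)$.

Assumption \ref{as:soc} now holds for every weight. If $\bar\delta\le1$, its first alternative applies. Otherwise $(\sqrt{\bar\delta}-1)^2<0.27<\theta$, because $\kappa<1$ means $\theta>1/2$.

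\medskip\noindent\emph{Step 2: every link is admissible.} We have $\rho G\le L(x)$, so only links with $S<0$ need attention. For such a link, Lemma \ref{lem:pair}(b) gives $1<\tau<\omega\delta$ and
\[
-S\le\frac{1-\omega}{\mu}\,\tau(\tau-1)(\omega\delta-\tau).
\]
In particular $L(x)\ge\delta>1$, so $x>1/2$ by (F2). I bound the right side in two ways.

First, $(1-\omega)(\omega\delta-\tau)\le(\delta-\tau)^2/(4\delta)$. With $\tau<\delta<2.3$ and $\mu>1/2$, this gives
\[
-S\le\tfrac12(\tau-1)(\delta-\tau)^2\le\tfrac2{27}(\delta-1)^3\le\tfrac1{10}(\delta-1)^2<0.17 .
\]
Thus $1+S>0$, which suffices if $x=1$, and $\rho_e/\rho-1\le(\delta-1)^2/8$. For $x<1$, (F1) and (F2) give $L(y)\le2y$. By \eqref{eq:key} and \eqref{eq:ell},
\[
\Big(1-\frac1K\Big)xD(y)\ge(K-1)\,y\,[L(x)-1]\ge(\delta-1)^2y\ge\Big(\frac{\rho_e}{\rho}-1\Big)L(y).
\]

Second, $\tau(\tau-1)(\delta-\tau)\le\delta(\delta-1)^2/4<1$. So
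\[
1+S\ge1-\frac{1-\omega}{\mu}\ge1-\frac{(1-\omega)M}{\mu}=\frac{\omega m}{\mu},
\]
and $\rho_eG_e\le\rho n/m=L(x)$. This verifies \eqref{eq:adm}.

Lemma \ref{lem:max}, Lemma \ref{lem:degree}(a), and Proposition \ref{prop:exist} now give (ii) and smoothness. That (ii) implies (iii) is immediate. \done

\section{Proofs of the Multiplicity Results}\label{app:mult}

\subsection{Proof of Theorem \ref{thm:phi}(a) and of Necessity in (c)}

By Lemma \ref{lem:degree}(b) and Proposition \ref{prop:exist}, it suffices to find a share system with $\det J<0$. I do so by computing a limit of $J$. The limits use Lemma \ref{lem:pair}(a) and (d), which also hold when $\omega$ is constant.

Take $\phi^\circ=\phi$. Since $\R(\phi)>1$,
\begin{equation}\label{eq:fail}
xD(y)+KyD(x)<0
\end{equation}
on an open subinterval of $(1/2,1)$. The function $\Delta$ is analytic on $(0,1)$ and tends to $1$ as $x\to1$. So we can fix $x$ in this subinterval with $\Delta=\Delta(x)\ne0$.

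Consider an exporter with two \emph{main links}, labeled $1$ and $2$, whose shares $(s,x)$ tend to $(0,x)$ and $(0,y)$. Then $G_1\to\Gamma_\phi(x)$ and $G_2\to\Gamma_\phi(y)$. The two corresponding entries of $Jz$ converge to $(z_1,z_2)^\top-W(u_1,u_2)^\top$, where
\begin{equation}\label{eq:W}
W=\begin{pmatrix}\kappa x-y\Gamma_\phi(x)&y[\kappa+\Gamma_\phi(x)]\\[2pt] x[\kappa+\Gamma_\phi(y)]&\kappa y-x\Gamma_\phi(y)\end{pmatrix}.
\end{equation}
The rows of $W$ sum to $\kappa$. Its other eigenvalue is $-\bar\Gamma$, where $\bar\Gamma=y\Gamma_\phi(x)+x\Gamma_\phi(y)$. Since $\Delta=1-\rho\bar\Gamma$,
\[
\det(I+\rho W)=(1+\rho\kappa)\Delta .
\]

\noindent\emph{Case 1: $\Delta<0$.} Take one such exporter and its two buyers. Give each buyer a second supplier that serves no one else, with supplier share tending to one. The entry of $Jz$ on such a link $e$ tends to $(1+\kappa\eta)z_e$. The limit of $J$ is block triangular, with determinant $(1+\kappa\eta)^2(1+\rho\kappa)\Delta<0$.

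\medskip\noindent\emph{Case 2: $\Delta>0$.} Then $D(x)<0$ by \eqref{eq:fail}. Index four exporters and four importers by the integers modulo $4$. Give exporter $i$ links to importers $i$, $i+2$, and $i+1$, with respective shares
\[
(1-2h,\ h),\qquad \big(h,\ (1-h)x\big),\qquad \big(h,\ (1-h)y\big),
\]
and let $h\to0$. In the limit $t_i=z_{ii}$ and $(Jz)_{ii}=t_i-g_i$. The block of the eight main links has determinant $[(1+\rho\kappa)\Delta]^4>0$.

To compute its Schur complement, set the entries of $Jz$ on the main links to zero. This is system \eqref{eq:block} with $\rho_f=\rho$, and it gives
\[
g_i=C\,\frac{xD(y)\,t_{i+2}+yD(x)\,t_{i+1}}{\Delta},\qquad
C=\frac{\rho-\eta}{\rho+\beta}=\frac{K-1}{K+1}\in(0,1).
\]
The Schur complement is therefore circulant, with eigenvalues
\[
1-C\,\frac{xD(y)\zeta^2+yD(x)\zeta}{\Delta},\qquad \zeta^4=1 .
\]
The root $\zeta=1$ gives $1-C>0$. The two imaginary roots give a nonreal conjugate pair, whose product is positive. The root $\zeta=-1$ gives
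\[
(1-C)\,\frac{xD(y)+KyD(x)}{\Delta}<0 .
\]
So $\det J<0$ for small $h$. \done

\subsection{Proof of Theorem \ref{thm:main}: (iii) Implies (i)}

Suppose $\R(1)>1$. Any $\phi<1$ close enough to one has $\R(\phi)>1$ and satisfies the second alternative in Assumption \ref{as:soc}. Theorem \ref{thm:phi}(a) then contradicts (iii). \done

\subsection{Proof of Proposition \ref{prop:olig}}

Sufficiency is Theorem \ref{thm:phi}(b) with $\phi=0$.

Suppose $\eta>\beta$. Take the complete network with two firms on each side. Give the links $(i,i)$ shares $(s,x)$ and the other two links shares $(1-s,1-x)$. Let $\rho'$ and $\rho''$ be the respective values of $\rho/(1+S)$. All $G_e$ are zero and all $S_e$ are nonnegative.

Let $J_0$ be \eqref{eq:jac} without the term $g_i$. It is strictly diagonally dominant with positive diagonal, so $\det J_0>0$. Let $U$ be the $2\times2$ matrix that takes cost changes $(g_1,g_2)$ to the output changes $\sum_jx_{ij}u_{ij}$ obtained by solving $(J_0z)_{ij}=g_i$. Then
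\[
\det J=\det J_0\cdot\det(I-\kappa U).
\]
By symmetry, $(1,1)$ and $(1,-1)$ are eigenvectors of $U$. The first has eigenvalue $-\eta$. As $x\to1$, the eigenvalue of the second tends to
\[
-\eta t_1+\rho'(t_1-1),\qquad\text{where}\quad t_1=\frac{s\rho'-(1-s)\rho''}{s\rho'+(1-s)\rho''}.
\]
Set $1-s=\rho^{-3/4}$ and let $\rho\to\infty$. From $S=\tau^2(\tau^2-1)/M$ we get $\rho'\sim\rho^{-1/2}$ and $\rho''\sim\rho$. Hence $t_1\to-1$, and the displayed expression tends to $\eta$. Since $\kappa\eta>1$, we have $\det J<0$ for large $\rho$ and $x$ near one. Apply Lemma \ref{lem:degree}(b) and Proposition \ref{prop:exist}. \done

\section{Proof of Proposition \ref{prop:self}}\label{app:self}

With $\phi^\circ=\phi$, differentiation gives $\psi'(x)=\Delta(x)/(xy)$. So $\psi(1/2)=0$ and $\psi'(1/2)<0$, while $\psi\to\infty$ as $x\to1$. Being analytic, $\psi$ crosses zero from below at an isolated root $x^*>1/2$.

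\paragraph{Part (b).}
Split the exporters into two groups of size $N$. Let each exporter in group $j$ charge $p'$ to importer $j$ and $p''$ to the other importer. The two price indices are then equal. The exporter's buyer shares $(x,y)$ and revenue shares $(\xi,1-\xi)$ satisfy
\[
\frac xy=\Big(\frac{p'}{p''}\Big)^{-\rho},\qquad \frac{\xi}{1-\xi}=\Big(\frac xy\Big)^{1-1/\rho},
\]
and its supplier shares are $\xi/N$ and $(1-\xi)/N$. The ratio of its two equations in \eqref{eq:price} holds if and only if
\[
\psi_N(x)=\ln\frac xy+\rho\ln\frac{\mu(\xi/N,\ x)}{\mu((1-\xi)/N,\ y)}=0 .
\]
Multiplying all prices by $b$ leaves shares unchanged and multiplies $p/c$ by $b^{1+\kappa\eta}$. So every root of $\psi_N$ yields exactly one equilibrium of this form. The root $1/2$ yields the symmetric equilibrium. Since $\psi_N\to\psi$ locally uniformly, there are also roots $x_N\to x^*$. The $\binom{2N}{N}$ choices of the first group give distinct equilibria.

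\paragraph{Part (a).}
The linearized dynamics are $\dot z=-Jz$. At the symmetric equilibrium, let $z$ equal $(1,-1)$ on the links of one exporter, $(-1,1)$ on those of another, and zero elsewhere. Then $t=0$, $g=0$, and $Jz=(1+S-\rho G)z$. This eigenvalue tends to $1-\rho\Gamma_\phi(1/2)<0$.

\paragraph{Part (c).}
Now $\Delta=\Delta(x^*)>0$. List each exporter's perturbation with its larger buyer first. The space of perturbations is the direct sum of three subspaces invariant under $J$: those that sum to zero within each group, those common to all exporters, and those common within each group and opposite across groups.

On each subspace $J$ acts as copies of one $2\times2$ matrix. As $N\to\infty$ these three matrices tend to $I+WE$, where $W$ is \eqref{eq:W} at $x^*$ and $E$ is, respectively,
\[
\rho I,\qquad
\rho I-(\rho-\eta)\begin{pmatrix}\xi&1-\xi\\ \xi&1-\xi\end{pmatrix},\qquad
\eta I+(\rho-\eta)\begin{pmatrix}1-\xi&1-\xi\\ \xi&\xi\end{pmatrix}.
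\]
In the first case the eigenvalues are $1+\rho\kappa$ and $\Delta$. In the second they are $1+\eta\kappa$ and $\Delta$.

In the third case $\det E=\rho\eta$. The entries of $W$ are nonnegative by Lemma \ref{lem:pair}(a), so $\operatorname{tr}(WE)\ge\eta\operatorname{tr}W=\eta(\kappa-\bar\Gamma)\ge0$. Thus $I+WE$ has positive trace, and
\[
\det(I+WE)\ge1+\eta(\kappa-\bar\Gamma)-\kappa\rho\eta\bar\Gamma=(1-\eta\bar\Gamma)+\kappa\eta\Delta>0 .
\]
All eigenvalues of the three limits have positive real part. The same is therefore true of $J$ for large $N$. \done

\section{Numerical Claims}\label{app:num}

\paragraph{Colombia}
Here $\alpha=1/4$, $\kappa=1/3$, and $K=29/11$. With $b=(1-s)^{1/4}$,
\[
\lambda=\frac{1+b+b^2+b^3}{1+3b^4}.
\]
The arithmetic--geometric mean inequality gives $b^k\le(3/5)^k[k(5b/3)^4+4-k]/4$ for $k=1,2,3$. The numerator is thus at most $1.684+3.8b^4$, so $\lambda\le27/16$. At $\phi=0.64$ this gives $\omega/(1-\omega)\le3$, that is, $\bar\omega\le3/4$.

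For $\phi^\circ=3/4$ we have $L=7n/(m+7/18)$ and $L(1/2)<0.61$. Now put $b=y^{1/3}$. Then
\[
\frac34\le m=\frac34\Big(1+\frac{b^3}{1+b+b^2}\Big)\le\frac34+\frac{b^2}{4},
\]
and so
\[
\Big(m+\frac7{18}\Big)\,[L(x)-1]=6m-7b-\frac7{18}\le4.12-7b+1.5b^2 .
\]
This convex quadratic is negative on $[0.7,1]$. So \eqref{eq:key} holds strictly when $y\ge0.343$. On $[0,0.7]$ the quadratic is at most $4.12(1-b/0.7)$, and $b^3(1-b/0.7)\le0.343\cdot27/256$. For $y<0.343$, therefore,
\[
Ky[L(x)-1]<0.35,\qquad xD(y)\ge0.657\,(1-1.22\times0.343)>0.38,
\]
where the second bound uses $L(y)\le2yL(1/2)$. Hence $\R(3/4)<1$.

For $\phi^\circ=1$ and $x=19/27$, direct evaluation gives $Ky[L(x)-1]>0.42$ and $xD(y)<0.41$. Hence $\R(1)>1$.

\paragraph{United States}
Assumption \ref{as:soc} holds because $0.2(\sqrt{4.5}-1)^2<0.26<\theta$. We have
\[
\mu_\phi(x)=\frac{2}{45}(23-9x),\qquad \Gamma_\phi(x)=\frac{9x}{23-9x},\qquad
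\psi(x)=\ln\frac xy-10\ln\frac{14+9x}{23-9x}.
\]
Then $\psi(0.99)<4.60-4.86<0$ and $\psi(0.995)>5.29-4.97>0$. On the interval between these points, $\Gamma_\phi(x)\le9/14$ and $\Gamma_\phi(y)<0.004$, so $\Delta>0.89$ and $\psi'>0$.

In the concentrated equilibria $\xi/(1-\xi)>99^{0.9}>62$, so $HHI^{\text{buyers}}=\xi x+(1-\xi)y>0.97$. The aggregate markup tends to
\[
x\mu_\phi(x)+y\mu_\phi(y)=\frac{46}{45}-\frac25(x^2+y^2).
\]
This equals $37/45\approx0.82$ at $x=1/2$ and lies between $0.626$ and $0.631$ at $x=x^*$.

\end{document}
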